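\documentclass[a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rad}{rad}

\title{Near-Optimal Routing in Disk Graphs with Arbitrary Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ disks in the plane defines a \emph{disk graph}: its vertices are the centers, and two centers are joined by an edge, weighted by their Euclidean distance, if their disks intersect. A \emph{headerless routing scheme} gives each vertex a label so that the next hop of a packet can be computed from the labels of the current vertex and of the target.

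For every fixed $\eps>0$, we show that all disk graphs have such a scheme with stretch $1+\eps$ and labels of $O(\log^2 n\log\log\log n)$ bits, even if an adversary numbers the ports. The bound depends neither on the radii nor on the diameter. It is optimal up to a factor of $(\log\log n)^{1+o(1)}$, whatever stretch is allowed. This answers a question of Mulzer and Willert, who gave a scheme with $O(\log D\log^3 n/\log\log n)$ bits for unit disk graphs of diameter $D$.

With the same label size, we can route in the intersection graph of \emph{arbitrary} path-connected sets in the plane, using at most $(1+\eps)d+O(1)$ hops between vertices at hop distance $d$.
\end{abstract}

\section{Introduction}

In compact routing, we encode a network in short bit strings, one per node, so that packets can be forwarded by local decisions~\cite{PU89}. The quality of a scheme is measured by the length of these strings and by its \emph{stretch}, the worst ratio between the length of a route and the length of a shortest path.

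There are several models. A scheme may be allowed to rewrite a \emph{header} that travels with the packet, and it may be allowed to choose the port numbers at the nodes. We allow neither. Thus, our schemes are \emph{headerless} and work in the \emph{fixed-port model}. All stored information counts towards the label size.

In general graphs, constant stretch requires a polynomial number of bits at some node~\cite{PU89}. Polylogarithmic space and stretch $1+\eps$ can be achieved in trees~\cite{FG01,TZ01}, in planar graphs~\cite{Th04}, and in graphs of bounded doubling dimension~\cite{AGGM06,KRX07,CCLST25}. For trees in the fixed-port model, the right bound is $\Theta(\log^2n/\log\log n)$ bits~\cite{FG01,TZ01,FG02}.

Wireless networks are commonly modeled by disk graphs. These graphs may contain large cliques, and their doubling dimension is unbounded. Most of what is known concerns \emph{unit} disks. Yan, Xiang, and Dragan~\cite{YXD12} route with constant stretch in the hop metric. Kaplan et al.~\cite{KMRS18} achieve stretch $1+\eps$ with tables of $O(\log^2n\log^2D)$ bits and dynamic headers, where $D$ is the diameter. Willert~\cite{Wi16} extends this to radii of bounded ratio. Mulzer and Willert~\cite{MW20} remove the headers, with labels of $O(\log D\log^3n/\log\log n)$ bits. They ask for an extension to general disk graphs. To our knowledge, no scheme with polylogarithmic labels and constant stretch was known for this class.

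Arbitrary radii cause two difficulties. First, a path of tiny disks can cross an edge between two huge disks without coming close to either endpoint. Hence, a shortest path separator no longer helps the pairs that it separates. Second, the number of distance scales is not bounded by any function of $n$, so we cannot afford to store something for each scale.

Here, we give a headerless scheme for all disk graphs with stretch $1+\eps$ and label size
\[
O(\eps^{-5}\log^2n\log\log\log n).
\]
The lower bound of $\Omega(\log^2n/\log\log n)$ bits for trees carries over to disk graphs, so the size is nearly optimal. The scheme also applies to \emph{string graphs}, the intersection graphs of arbitrary path-connected planar sets. There, the number of hops exceeds $1+\eps$ times the optimum by at most an absolute constant.

We use the recent theorem that string graphs are metrically similar to planar graphs, due to Davies~\cite{Da25} and, independently, to Chang, Conroy, Tan, and Zheng~\cite{CCTZ26}. The latter authors derive tree covers and distance oracles from it. These structures do not yield routing schemes, because their edges are not edges of the network. If we replace them by paths, a single vertex may lie on very many of these paths.

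We therefore proceed as follows. At each scale, the planar similarity gives every vertex a constant number of \emph{gates}, such that each shortest path passes close to a common gate of all its vertices. A packet first moves to the vicinity of a gate. It then follows a tree to the vicinity of the target. These trees come from a separator decomposition. We shrink its pieces from time to time, so that the number of trees through a vertex $v$ is proportional to the logarithm of the growth of the balls around $v$ at this scale. Summed over all scales, these logarithms telescope. Where the balls do not grow, $v$ stores nothing, and a few trees that are shared between scales take over.

\section{Preliminaries}

Let $G=(V,E)$ be a connected undirected graph with $n\geq16$ vertices and positive edge lengths, and let $d$ be its shortest path metric. We write $B(v,r)$ and $B(Q,r)$ for the set of vertices at distance at most $r$ from a vertex $v$ or a set $Q$. We write $d_Q$ for the metric of the induced subgraph $G[Q]$, and we call the diameter of $G[Q]$ the \emph{strong diameter} of $Q$. A shortest path from $Q$ to a vertex of $B(Q,r)$ stays in $B(Q,r)$. Hence, passing from $Q$ to $B(Q,r)$ increases the strong diameter by at most $2r$.

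For a rooted subtree $T$ of $G$, the \emph{depth} $\dep_T(v)$ is the length of the path in $T$ from the root to $v$. Every vertex is its own ancestor. Logarithms have base $2$.

\subparagraph*{Routing Schemes.}
The edges at each vertex carry distinct port numbers from $\{1,\dots,n-1\}$, chosen by an adversary. A routing scheme assigns a label $\ell(v)$ to every vertex $v$. If a packet for $t$ is at $v\neq t$, a fixed \emph{routing function} computes a port of $v$ from $\ell(v)$ and $\ell(t)$, and the packet leaves through this port. The scheme is \emph{correct} if every packet reaches its target. We denote the length of the route from $s$ to $t$ by $\delta(s,t)$. The model of~\cite{MW20} also lets a vertex look up the port of a neighbor from its identifier. We do not need this.

\subparagraph*{String Graphs and Disk Graphs.}
A finite graph is a string graph if and only if there is a planar graph $H$ and a connected set $\reg(v)\subseteq V(H)$ for each vertex $v$, such that distinct vertices are adjacent exactly if their \emph{regions} $\reg(\cdot)$ intersect~\cite{Lee17}. Induced subgraphs of string graphs are string graphs. Disk graphs are string graphs as well; we assume that the centers are distinct.

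We need only one further property of disks. Let $\rho_0>0$. A string graph with edge lengths is \emph{$\rho_0$-tame} if for every $\rho\geq\rho_0$, we can declare some vertices \emph{large} and partition them into \emph{groups}, such that
\begin{enumerate}[(a)]
\item every edge without a large endpoint has length at most $\rho$;
\item any two vertices of a group are joined by an edge of length at most $\rho$; and
\item every ball of radius $R\geq\rho$ meets at most $25(R/\rho)^2$ groups.
\end{enumerate}

\begin{observation}\label{obs:tame}
Every disk graph is $\rho_0$-tame for all $\rho_0>0$. Every string graph with edge lengths at most $\rho_0$ is $\rho_0$-tame.
\end{observation}
\begin{proof}
In a disk graph, let the disks of radius more than $\rho/2$ be large. Group them by the cell that contains their center, in a square grid whose cells have diameter $\rho$. Then (a) and (b) hold. A ball of radius $R$ in the graph lies in a Euclidean disk of radius $R$, which meets at most $(2\sqrt2R/\rho+2)^2$ cells. This gives (c). For the second claim, we declare no vertex large.
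\end{proof}

\subparagraph*{Scales.}
From now on, $G$ is $\rho_0$-tame. Let $\alpha\geq 1$ be the absolute constant from Lemma~\ref{lem:gates} below, and set $A=4\alpha+33$. We assume that $0<\eps\leq1/(12A)$. Let $J=\lfloor\log n\rfloor+1$, and let $K=\lfloor\log J\rfloor+1$ be the number of powers of two in $\{1,\dots,J\}$. For $i\geq0$, we set
\[
\rho_i=2^i\rho_0,\qquad \Delta_i=\rho_i/\eps,\qquad r_i=\rho_i/K.
\]
The \emph{scales} are the indices from $0$ to the first $i$ for which $\Delta_i$ is at least the diameter of $G$. Scale $i$ handles distances up to $\Delta_i$ with an error of $O(\rho_i)$. For each scale, we fix large vertices and groups for $\rho=\rho_i$. We drop the index $i$ if it is clear.

For $v\in V$, let $m_0(v)=1$ and $M_0(v)=n$. For $i\geq1$, let $m_i(v)=|B(v,r_i)|$ and $M_i(v)=|B(v,40\Delta_i)|$. The \emph{growth} of $v$ at scale $i$ is
\[
\lambda_i(v)=\log\bigl(M_i(v)/m_i(v)\bigr).
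\]
We call $v$ \emph{active} at scale $i$ if $\lambda_i(v)>1$, and \emph{idle} otherwise. At scale $0$, all vertices are active.

\begin{observation}\label{obs:sum}
For every vertex $v$, we have $\sum_i\lambda_i(v)=O(\log(K/\eps)\log n)$.
\end{observation}
\begin{proof}
Let $k=\lceil\log(40K/\eps)\rceil$. For $i\geq1$, we have $M_i(v)\leq m_{i+k}(v)$. Thus, the terms with $i\geq1$ in one residue class modulo $k$ sum to at most $\log n$. Also, $\lambda_0(v)=\log n$.
\end{proof}

Finally, we choose a representative near each vertex. For $i\geq1$, go through the vertices by decreasing $m_i$. Put a vertex $x$ into a set $N_i$ if $B(x,r_i)$ is disjoint from the $r_i$-balls of the vertices already in $N_i$. Then every vertex $t$ has a \emph{representative} $x_i(t)\in N_i$ with
\begin{equation}\label{eq:rep}
d(t,x_i(t))\leq2\rho_i\qquad\text{and}\qquad m_i(x_i(t))\geq m_i(t).
\end{equation}
We set $N_0=V$ and $x_0(t)=t$, so that \eqref{eq:rep} also holds for $i=0$.

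\section{Building Blocks}

We begin with routing in trees and with a separator lemma. Then we construct the gates and two families of trees, one for the idle and one for the active vertices.

\subsection{Routing in Trees}

The first lemma is a weighted form of the heavy path schemes of Fraigniaud and Gavoille~\cite{FG01} and of Thorup and Zwick~\cite{TZ01}.

\begin{lemma}\label{lem:tree}
Let $T$ be a rooted subtree of $G$ with vertex weights $\omega\geq0$ of total weight $\Omega$. We can give each vertex of $T$ a \emph{record} of $O(\log n)$ bits, the root an \emph{address} of $O(\log n)$ bits, and each vertex $x$ with $\omega(x)>0$ an address of $O\bigl((1+\log(\Omega/\omega(x)))\log n\bigr)$ bits, such that the following holds. The record of $v$ and the address of $x$ determine whether $v$ is an ancestor of $x$ and, if $v\neq x$, the first port on the path in $T$ from $v$ to $x$.
\end{lemma}
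\begin{proof}
Each inner vertex \emph{prefers} a child whose subtree has maximum weight. The record of $v$ holds the interval of preorder numbers in its subtree and the ports to its parent and to its preferred child. The address of $x$ holds its preorder number. For each edge on the path from the root to $x$ that enters a non-preferred child, it also holds the preorder number of the parent and the port of the edge at the parent. This determines the required information. Each listed edge at least halves the subtree weight, so there are at most $\log(\Omega/\omega(x))$ of them.
\end{proof}

\subsection{Separators in String Graphs}

Planar graphs have balanced separators made of shortest paths~\cite{Th04}. In unit disk graphs, one has to remove a neighborhood of the paths as well~\cite{YXD12,HHZ24}. We need such a statement for string graphs, and we prove it by a parity argument.

\begin{lemma}\label{lem:sep}
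Let $F$ be a connected string graph with positive edge lengths. There are three shortest paths in $F$ such that after deleting their vertices and all neighbors of these vertices, every component has at most $|V(F)|/2$ vertices.
\end{lemma}
\begin{proof}
Represent $F$ by regions in a planar graph $H$. We may assume that every vertex of $H$ lies in a region and that $H$ has at least four vertices. Adding edges to $H$ does not change $F$, so we may also assume that $H$ is a plane triangulation.

Fix $v_0\in V(F)$ and $o\in\reg(v_0)$. For each $p\in V(H)$, choose a shortest path $P_p$ in $F$ from $v_0$ to a vertex whose region contains $p$. Also choose a path $W_p$ in $H$ from $o$ to $p$ inside the union of the regions of $P_p$.

Suppose that the lemma fails. Then, for each face $f$ of $H$, deleting the three paths $P_p$ with $p\in f$ and their neighbors leaves a component $C_f$ with more than half of the vertices. The union $U_f$ of the regions of $C_f$ is connected in $H$. It is disjoint from $W_p$ for all three $p\in f$.

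For an edge $e=pq$ of $H$, let $Z_e$ be the sum modulo $2$ of the edge sets $W_p$, $\{e\}$, and $W_q$. All degrees in $Z_e$ are even. Hence, the points of the plane that are not on $Z_e$ have a parity with respect to $Z_e$, which is $0$ at infinity and changes whenever we cross $Z_e$. These parities add up when we add even edge sets modulo $2$.

Let $f$ and $f'$ be the faces at $e$. Each of $U_f$ and $U_{f'}$ is connected and avoids $Z_e$, so it has constant parity with respect to $Z_e$. The two parities agree, because $C_f$ and $C_{f'}$ share a vertex. Call the common value $\chi(e)$.

The sum of $Z_e$ over the three edges of a face $f$ is the boundary of $f$. Thus, $\sum_{e\in f}\chi(e)$ is the parity of $U_f$ with respect to this triangle. It is $0$ for every inner face and $1$ for the outer face. But the sum over all faces counts each edge twice, a contradiction.
\end{proof}

\subsection{Gates}

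We use two results from the literature. The first is due to Davies~\cite[Theorem~1.1]{Da25}; see also~\cite{CCTZ26}. Distances in both statements count edges.

\begin{lemma}\label{lem:davies}
There is an absolute constant $C\geq 1$ such that every connected string graph $S$ has a planar graph $P$ on the same vertex set with $d_S/C\leq d_P\leq C\,d_S$.
\end{lemma}

Given a linear order on the vertices of a graph, a vertex $c$ is \emph{weakly $R$-reachable} from $v$ if it is the smallest vertex on some $v$--$c$ path with at most $R$ edges. The second result is due to van den Heuvel et al.~\cite{HOQRS17}.

\begin{lemma}\label{lem:wcol}
For every planar graph and every integer $R\geq1$, there is an order in which at most $\binom{R+2}{2}(2R+1)$ vertices are weakly $R$-reachable from each vertex.
\end{lemma}

Coarse planar structure has been used for $(1+\eps)$-approximations in~\cite{CS19,CCTZ26}, and weak reachability has been used in metric problems in~\cite{BP25}. The next lemma follows these ideas.

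\begin{lemma}\label{lem:gates}
Let $\alpha=3C^2$. For each scale, we can assign to every vertex $v$ a set $\Gamma(v)\subseteq B(v,11\Delta)$ of $O(\eps^{-3})$ \emph{gates} with the following property. For every nonempty $Q\subseteq V$ of strong diameter at most $10\Delta$, there is a vertex $c$ with $d(c,Q)\leq\alpha\rho$ and $c\in\Gamma(v)$ for all $v\in Q$.
\end{lemma}
\begin{proof}
Choose a leader in each group. Let $G_0$ be the subgraph induced by the vertices that are not large. Its edges have length at most $\rho$. Give each vertex $v$ of $G_0$ a new region, the union of the regions of all vertices within distance $\rho$ of $v$ in $G_0$. The new regions are connected, so they define an unweighted string graph $S$. Distinct vertices within distance $\rho$ in $G_0$ are adjacent in $S$. Conversely, adjacent vertices of $S$ have distance at most $3\rho$ in $G_0$.

Apply Lemma~\ref{lem:davies} to each component of $S$, and let $P$ be the resulting planar graph. Order $P$ as in Lemma~\ref{lem:wcol}, with $R=\lceil C(20/\eps+2)\rceil$. Let $\Gamma(v)$ consist of those vertices in $B(v,11\Delta)$ that are leaders or that are weakly $R$-reachable from $v$ in $P$. The size bound follows from (c) and Lemma~\ref{lem:wcol}.

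If $Q$ contains a large vertex, we take for $c$ the leader of its group. Otherwise, $Q\subseteq V(G_0)$. For any two vertices of $Q$ that are adjacent in $S$, take a path in $P$ with at most $C$ edges between them. Let $Q'$ consist of $Q$ and the vertices of these paths, and let $c$ be the smallest vertex of $Q'$. Then $c$ is within $C$ edges of $Q$ in $P$, and thus within $C^2$ edges in $S$. Hence, $d(c,Q)\leq\alpha\rho\leq\Delta$.

Any two vertices of $Q$ are joined in $G[Q]$ by a path of length at most $10\Delta$. Cutting this path greedily gives at most $20/\eps+1$ pieces of length at most $\rho$. The endpoints of each piece lie in $Q$ and are adjacent in $S$. Thus, each $v\in Q$ is joined to $c$ in $P[Q']$ by a path with at most $R$ edges. It follows that $c\in\Gamma(v)$.
\end{proof}

For a vertex $c$ and a scale $i$, consider the subgraph induced by the active vertices $v$ with $c\in\Gamma(v)$. The \emph{gate forest} $F_{c,i}$ is a shortest path forest in this subgraph, whose roots are the vertices of the subgraph in $B(c,\alpha\rho)$. Vertices that cannot reach a root are left out. At each scale, an active vertex lies in $O(\eps^{-3})$ gate forests and an idle vertex in none.

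\subsection{Trees for the Idle Vertices}

A vertex can be idle at arbitrarily many scales, so these scales must share their trees. We use packings of balls of equal cardinality, as in the scale-free schemes for doubling graphs~\cite{AGGM06,KRX07}.

\begin{lemma}\label{lem:center}
There is a family of \emph{center trees}, each a shortest path tree of a ball around its root, and a center tree $T(h,i)$ for every scale $i$ and every vertex $h$ that is idle at scale $i$, such that:
\begin{enumerate}[(i)]
\item the root $z$ of $T(h,i)$ has $d(h,z)\leq2\rho_i$, and $T(h,i)$ contains $B(z,10\Delta_i)$;
\item every vertex lies in $O(\log n)$ center trees;
\item for all $t$ and $i$, there are at most six distinct trees $T(h,i)$ with $d(h,t)\leq5\Delta_i$; and
\item the center trees can be weighted so that the following holds for each tree in (iii). If $x_i(t)$ has depth at least $10\rho_i$, then its address has $O\bigl((\lambda_i(t)+\log(1/\eps))\log n\bigr)$ bits.
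\end{enumerate}
\end{lemma}
\begin{proof}
For each integer $0\leq q\leq\log n$, let $\rad_q(v)$ be the smallest radius of a ball around $v$ with at least $2^q$ vertices. Go through the vertices by increasing $\rad_q$, and greedily choose a set $Z_q$ of vertices $z$ whose balls $B(z,\rad_q(z))$ are pairwise disjoint. Then each vertex $h$ has some $z\in Z_q$ with $\rad_q(z)\leq\rad_q(h)$ and $d(h,z)\leq2\rad_q(h)$.

Let $h$ be idle at scale $i$, so $i\geq1$, and let $q=\lfloor\log m_i(h)\rfloor$. Then $\rad_q(h)\leq\rho_i$. We say that $(h,i)$ \emph{selects} the pair $(z,q)$, with $z$ as above. For each selected pair $(z,q)$, let $i^*$ be the largest scale at which it is selected, say by $(h^*,i^*)$. Its center tree is a shortest path tree of $B(z,10\Delta_{i^*})$ with root $z$. We let $T(h,i)$ be the tree of the pair that $(h,i)$ selects. This gives (i). Moreover, $\rad_q(z)\leq\rho_{i^*}$ and
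\begin{equation}\label{eq:mass}
|B(z,30\Delta_{i^*})|\leq M_{i^*}(h^*)\leq2m_{i^*}(h^*)<2^{q+2}.
\end{equation}

Fix $q$ and a vertex $v$. Among the trees of pairs $(z',q)$ that contain $v$, take one with largest $i^*$, and let $z$ be its root. All the balls $B(z',\rad_q(z'))$ lie in $B(z,30\Delta_{i^*})$. They are disjoint and have at least $2^q$ vertices each. By \eqref{eq:mass}, $v$ lies in at most three trees for each $q$. This gives (ii).

If $h$ and $h'$ are idle and lie in $B(t,5\Delta_i)$, then $m_i(h')\leq M_i(h)\leq2m_i(h)$. Hence, at most two values of $q$ occur in (iii). By (i), all these trees contain $t$, so (iii) follows.

For (iv), consider the tree of $(z,q)$. Let $\omega(x)$ be the sum of $m_i(x)$ over all scales $1\leq i\leq i^*$ with $x\in N_i$ and $10\rho_i\leq d(z,x)\leq10\Delta_i$. The corresponding balls $B(x,r_i)$ lie in $B(z,30\Delta_{i^*})$, and they are disjoint for fixed $i$. A vertex $y$ in such a ball has $9\rho_i\leq d(z,y)\leq11\Delta_i$, which leaves at most $\log(1/\eps)+2$ values of $i$. By \eqref{eq:mass}, the total weight is $O(2^q\log(1/\eps))$.

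Now let this tree be $T(h,i)$ with $d(h,t)\leq5\Delta_i$, and let $x=x_i(t)$ have depth at least $10\rho_i$. Since $d(z,x)\leq5\Delta_i+4\rho_i$, we get $\omega(x)\geq m_i(x)\geq m_i(t)$. Also, $2^q\leq m_i(h)\leq M_i(t)$. Lemma~\ref{lem:tree} gives (iv).
\end{proof}

\subsection{Trees for the Active Vertices}

A recursive separator decomposition would put a vertex $u$ into about $\log n$ trees at each scale, while we can afford only about $\lambda_i(u)$. Once the piece of $u$ has fewer than $m_i(u)$ vertices, part of $B(u,r_i)$ has been deleted, and we would like to delete $u$ as well. However, this cuts into other balls, and the deletions spread. We control this by deleting such vertices only in rounds $1,2,4,8,\dots$. A similar doubling appears in the region growing of Seymour~\cite{Se95}.

\begin{lemma}\label{lem:local}
For each scale $i$, there is a family of rooted subtrees of $G$, called \emph{local trees}, with depth at most $10\Delta$ and with only active vertices, such that:
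\begin{enumerate}[(i)]
\item every active vertex $u$ lies in $O(\eps^{-4}\lambda_i(u))$ local trees;
\item if $Q\neq\emptyset$ has strong diameter at most $6\Delta$ and all vertices of $B(Q,\rho)$ are active, then there are a local tree $T\supseteq Q$ and a vertex $y\in Q$ with
\begin{equation}\label{eq:home}
\dep_T(v)\leq d_Q(y,v)+3\rho\qquad\text{for all }v\in Q;
\end{equation}
\item the local trees can be weighted so that whenever $x_i(t)$ lies in one of them, its address has $O((1+\lambda_i(t))\log n)$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
All trees in this proof are shortest path trees in induced subgraphs, restricted to the vertices of depth at most $10\Delta$.

First, choose an active vertex in each group that has one. Take its shortest path tree in the subgraph induced by all active vertices. By (c), every vertex lies in $O(\eps^{-2})$ of these trees.

Second, for each $c\in V$, let $X_0$ be the set of active vertices $v$ that are not large and have $c\in\Gamma(v)$. We perform rounds $j=1,\dots,J$. In round $j$, we do the following.
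\begin{enumerate}
\item In each component $F$ of $G[X_{j-1}]$, take the three paths from Lemma~\ref{lem:sep}. On each path, choose a maximal set of \emph{portals} with pairwise distance at least $\rho$ along the path. For each portal, take its shortest path tree in $F$.
\item Delete the paths and their neighbors from $X_{j-1}$, and call the rest $X_j'$.
\item If $j$ is a power of two, set $X_j=\{v\in X'_j: B(v,r)\subseteq X'_j\}$. Otherwise, set $X_j=X_j'$.
\end{enumerate}
Every component of $G[X'_j]$ has at most $|X_0|/2^j$ vertices. In particular, $X_J=\emptyset$.

To prove (i), note that $u$ belongs to $X_0$ for $O(\eps^{-3})$ vertices $c$. In each round, $u$ lies in $O(1/\eps)$ trees, since a shortest path of $F$ has at most $20/\eps+1$ portals within distance $10\Delta$ of $u$ in $F$. Suppose that $u$ takes part in round $j\geq2$, and let $j'$ be the largest power of two below $j$. Then $u\in X_{j'}$, so the connected set $B(u,r)$ lies in one component of $G[X'_{j'}]$. Since $X_0\subseteq B(c,11\Delta)\subseteq B(u,22\Delta)$, we get
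\[
m_i(u)\leq|X_0|/2^{j'}\leq M_i(u)/2^{j'}.
\]
Thus, $j\leq2j'\leq2\lambda_i(u)$. As $\lambda_i(u)>1$, this proves (i).

For (ii), suppose first that $B(Q,\rho)$ contains a large vertex $w$. Let $y\in Q$ be closest to $w$. The chosen vertex of the group of $w$ is joined to $y$ by a path of active vertices of length at most $2\rho$. Its tree satisfies \eqref{eq:home}.

Otherwise, we apply Lemma~\ref{lem:gates} to $B(Q,\rho)$ and obtain a vertex $c$ with $B(Q,\rho)\subseteq X_0$. Let $k_j\leq K$ be the number of powers of two in $\{1,\dots,j\}$, and let $Q_j=B(Q,(K-k_j)r)$. Then $Q_0=B(Q,\rho)\subseteq X_0$. If $Q_{j-1}\subseteq X'_j$, then $Q_j\subseteq X_j$: when $j$ is a power of two, we have $B(v,r)\subseteq Q_{j-1}$ for all $v\in Q_j$.

Since $X_J$ is empty, there is a round $j$ with $Q_{j-1}\subseteq X_{j-1}$ and $Q_{j-1}\not\subseteq X'_j$. The connected set $Q_{j-1}$ lies in one component $F$, and it contains a vertex $w$ on or adjacent to one of the three paths of $F$. By (a), the edges of $F$ have length at most $\rho$, so some portal is within distance $2\rho$ of $w$ in $F$. Furthermore, $w$ is joined to some $y\in Q$ by a path of length at most $\rho$ inside $Q_{j-1}$. The tree of this portal satisfies \eqref{eq:home}. In both cases, the bound in \eqref{eq:home} is below $10\Delta$, so the tree contains $Q$.

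For (iii), set $\omega(x)=m_i(x)$ for $x\in N_i$, and $\omega(x)=0$ otherwise. Suppose that a local tree contains $x_i(t)$. For $i\geq1$, the $r$-balls around its vertices in $N_i$ are disjoint and lie in $B(t,21\Delta)$. For $i=0$, the total weight is at most $n$. In both cases, the total weight is at most $M_i(t)$, and the claim follows from \eqref{eq:rep} and Lemma~\ref{lem:tree}.
\end{proof}

\section{A Routing Scheme with Stretch {\boldmath $1+\eps$}}

We call the center trees, local trees, and nonempty gate forests \emph{structures}, and we number them consecutively. The label of a target lists a few ways of getting closer to it, together with estimates of the remaining cost. Each vertex follows the way with the smallest estimate.

\subparagraph*{The Labels.}
The label of a vertex $v$ contains an identifier and one \emph{entry} for each structure through $v$. The entry holds the number of the structure and the depth of $v$ in it. For a tree, it also holds the record from Lemma~\ref{lem:tree}. For a gate forest, it holds the port to the parent of $v$, if there is one.

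In addition, the label of each vertex $t$ contains a list of \emph{tickets}. Set $\beta_0=0$, and $\beta_i=2A\rho_0$ for $i\geq1$. A \emph{tree ticket} $(T,x)$ holds the number of the tree $T$, the address and the depth of the vertex $x$ in $T$, and the value
\[
b=2d(x,t)+\eps\dep_T(x)+\begin{cases}0,&\text{if }x=t,\\2A\rho_0,&\text{otherwise.}\end{cases}
\]
A \emph{gate ticket} $(c,i)$ holds the number of $F_{c,i}$ and the value
\[
a=d(c,t)+(3\alpha+33)\rho_i+\beta_i.
\]
The vertex $t$ receives the following tickets.
\begin{enumerate}[(T1)]
\item For each center tree $T$ that contains $t$, it receives $(T,z)$, where $z$ is the root of $T$.
\end{enumerate}
For each scale $i$ at which $t$ is active, let $x=x_i(t)$.
\begin{enumerate}[(T1)]
\setcounter{enumi}{1}
\item For each tree $T=T(h,i)$ with $d(h,t)\leq5\Delta_i$ and $\dep_T(x)\geq10\rho_i$, it receives $(T,x)$.
\item For each gate $c\in\Gamma(t)$ with $d(c,t)\leq2\Delta_i$, it receives $(c,i)$, unless $F_{c,i}$ is empty. Let $Q_c$ be the union of $B(c,\alpha\rho_i)$ and a shortest path from $c$ to $x$. This set has strong diameter at most $6\Delta_i$. If all vertices of $B(Q_c,\rho_i)$ are active, then $t$ also receives $(T,x)$, where $T$ is the local tree for $Q_c$ from Lemma~\ref{lem:local}(ii).
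\end{enumerate}

\subparagraph*{The Routing Function.}
Fix the target $t$. A ticket $\kappa$ of $t$ is \emph{available} at $v$ if $v$ lies in its structure. Its \emph{estimate} at $v$ is $E_\kappa(v)=\dep(v)+a$ for a gate ticket. For a tree ticket $(T,x)$, it is
\[
E_\kappa(v)=\begin{cases}\dep_T(x)-\dep_T(v)+b,&\text{if $v$ is an ancestor of $x$,}\\ \dep_T(x)+\dep_T(v)+b,&\text{otherwise.}\end{cases}
\]
A gate ticket directs the packet to the parent of $v$, and a tree ticket directs it towards $x$ in $T$. A ticket is \emph{exhausted} at the roots of its gate forest, or at $x$, respectively. Following a ticket along an edge lowers its estimate by at least the length of the edge. Let $\Psi(v)$ be the minimum estimate of a ticket that is available at $v$.

We cannot store real numbers. We therefore round all depths and all values $a$ and $b$ down to $p=\lceil\log(180n/\eps^2)\rceil$ significant bits. Let $\tilde E_\kappa$ and $\tilde\Psi$ be the quantities obtained by exact arithmetic from the rounded numbers. Since rounding is monotone, following $\kappa$ never increases $\tilde E_\kappa$. A subtraction occurs only if $\dep_T(v)\leq\dep_T(x)\leq b/\eps$. Hence,
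\begin{equation}\label{eq:round}
|\tilde E_\kappa(v)-E_\kappa(v)|\leq2^{1-p}(2/\eps+1)E_\kappa(v)\leq\theta E_\kappa(v),\qquad\text{where }\theta=\frac{\eps}{30n}.
\end{equation}

At a vertex $v\neq t$, the routing function follows the available ticket that minimizes $\tilde E_\kappa(v)$. Ties go to the ticket that comes first in $\ell(t)$. Rounded distances with consistent tie-breaking are also used by Mulzer and Willert~\cite{MW20} to avoid headers. We first bound the size of the labels.

\begin{lemma}\label{lem:size}
Every label has $O(\eps^{-5}\log^2n\log\log\log n)$ bits.
\end{lemma}
\begin{proof}
Let $\Lambda=\sum_i\lambda_i(v)$, and recall that $\lambda_i(v)>1$ whenever $v$ is active. By Lemmas~\ref{lem:gates}, \ref{lem:center}(ii), and \ref{lem:local}(i), the vertex $v$ has $O(\eps^{-4}\Lambda+\log n)$ entries. It has $O(\log n)$ tickets of type (T1), with addresses of $O(\log n)$ bits. At each scale where it is active, it has $O(\eps^{-3})$ further tickets, by Lemmas~\ref{lem:gates} and \ref{lem:center}(iii). By Lemmas~\ref{lem:center}(iv) and \ref{lem:local}(iii), their addresses have $O((\lambda_i(v)+\log(1/\eps))\log n)$ bits each. In total, there are polynomially many (in $n/\eps$) structures and stored numbers.

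A stored number has the form $k\cdot2^e$ with integers $e$ and $0\leq k<2^p$. The exponent $e$ may be huge. However, the routing function uses these numbers only to find the sign of a signed sum of at most six of them. Sort all exponents that occur in any label, and split the list into blocks at the gaps of size at least $p+3$. Shift the blocks so that each of these gaps becomes exactly $p+3$ and the smallest exponent becomes $0$.

This changes none of the signs. Indeed, consider the highest block whose terms have a nonzero sum, and let $e$ be the least exponent of this block. The sum has absolute value at least $2^e$, while all lower terms contribute less than $6\cdot2^p\cdot2^{e-p-3}<2^e$. This holds both before and after the shift. We store the shifted exponents, which have $O(\log(n/\eps))$ bits.

Altogether, a label has $O((\eps^{-4}\Lambda+\log n)\log(n/\eps))$ bits. The claim follows from Observation~\ref{obs:sum} and $K=O(\log\log n)$.
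\end{proof}

We next bound the estimates. Suppose that $t$ is active at scale $i$, and let $x=x_i(t)$. Let $T$ be a local tree from (T3), or a tree $T(h,i)$ with $d(h,t)\leq5\Delta_i$. Then
\begin{equation}\label{eq:ticket}
\Psi(v)\leq\dep_T(v)+\dep_T(x)+24\rho_i+\beta_i\qquad\text{for all }v\in T.
\end{equation}
Indeed, if $t$ has the ticket $(T,x)$, then $d(x,t)\leq2\rho_i$ and $\dep_T(x)\leq10\Delta_i$ give $b\leq14\rho_i+\beta_i$. Here we use that $x=t$ if $i=0$. Otherwise, $T$ is a center tree, $i\geq1$, and the root $z$ has $d(z,t)\leq12\rho_i$. Then the ticket $(T,z)$ from (T1) has $b\leq24\rho_i+\beta_i$.

\begin{lemma}\label{lem:continue}
If $t$ has a gate ticket $(c,i)$ with value $a$, then $\Psi(u)\leq a-\rho_i$ for all $u\in B(c,\alpha\rho_i)$.
\end{lemma}
\begin{proof}
Let $Q=Q_c$ and $x=x_i(t)$. We claim that there is a tree $T\supseteq Q$ for which both \eqref{eq:home} and \eqref{eq:ticket} hold. If all vertices of $B(Q,\rho)$ are active, we take the local tree from (T3). Otherwise, $B(Q,\rho)$ contains an idle vertex $h$, and $d(h,t)\leq4\Delta+3\rho\leq5\Delta$. The root of $T=T(h,i)$ is within distance $3\rho$ of some $y\in Q$. By Lemma~\ref{lem:center}(i), $T$ contains $Q$, and \eqref{eq:home} holds because $T$ is a shortest path tree in $G$.

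The vertex $y$ lies in $B(c,\alpha\rho)$ or on the chosen shortest path from $c$ to $x$. In both cases,
\[
d_Q(y,u)+d_Q(y,x)\leq d(c,x)+3\alpha\rho\leq d(c,t)+(3\alpha+2)\rho.
\]
By \eqref{eq:home} and \eqref{eq:ticket}, we get $\Psi(u)\leq d(c,t)+(3\alpha+32)\rho+\beta_i=a-\rho$.
\end{proof}

\begin{lemma}\label{lem:estimate}
For every $s\neq t$, some ticket of $t$ is available at $s$, and $\Psi(s)\leq(1+6A\eps)d(s,t)+A\rho_0$.
\end{lemma}
\begin{proof}
Let $i$ be the smallest scale with $d(s,t)\leq\Delta_i$, and let $\pi$ be a shortest path from $s$ to $t$. We show that
\begin{equation}\label{eq:est}
\Psi(s)\leq d(s,t)+A\rho_i+\beta_i.
\end{equation}

\subparagraph*{Case 1: $t$ is idle.} The tree $T(t,i)$ contains $s$ and $t$, and its root $z$ has $d(z,t)\leq2\rho$. Its ticket from (T1) gives $\Psi(s)\leq d(s,z)+2d(z,t)+\beta_i\leq d(s,t)+6\rho+\beta_i$.

\subparagraph*{Case 2: $t$ is active, and $\pi$ contains an idle vertex $h$.} The tree $T=T(h,i)$ contains $s$ and $x=x_i(t)$. We have
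\[
\dep_T(s)+\dep_T(x)\leq d(s,h)+d(h,x)+4\rho\leq d(s,t)+6\rho.
\]
By \eqref{eq:ticket}, $\Psi(s)\leq d(s,t)+30\rho+\beta_i$.

\subparagraph*{Case 3: all vertices of $\pi$ are active.} By Lemma~\ref{lem:gates}, the vertices of $\pi$ have a common gate $c$ with $d(c,y)\leq\alpha\rho$ for some $y\in\pi$. Then $s$ lies in $F_{c,i}$, at depth at most $d(s,y)$. Moreover, $d(c,t)\leq\alpha\rho+d(y,t)\leq2\Delta$, so $t$ has the ticket $(c,i)$. Its estimate at $s$ is at most $d(s,t)+(4\alpha+33)\rho+\beta_i$.

\medskip
This proves \eqref{eq:est}, and the lemma follows for $i=0$. For $i\geq1$, the minimality of $i$ gives $\rho_i<2\eps d(s,t)$. Thus, $A\rho_i+\beta_i\leq3A\rho_i\leq6A\eps d(s,t)$.
\end{proof}

\begin{lemma}\label{lem:correct}
The routing scheme is correct, and $\delta(s,t)\leq(1+\eps)\Psi(s)$ for all $s\neq t$.
\end{lemma}
\begin{proof}
We first show that the ticket chosen at a vertex $v\neq t$ is not exhausted. An exhausted tree ticket has estimate $b\geq2d(v,t)+2A\rho_0$. By Lemma~\ref{lem:estimate} and $\eps\leq1/(12A)$, we have $\Psi(v)\leq\frac32d(v,t)+A\rho_0\leq\frac34b$. An exhausted gate ticket $(c,i)$ has estimate $a\leq2\Delta_i+3A\rho_i\leq3\Delta_i$. By Lemma~\ref{lem:continue}, $\Psi(v)\leq a-\rho_i\leq(1-\eps/3)a$. In both cases, \eqref{eq:round} shows that another ticket has a strictly smaller rounded estimate. Hence, the packet can always move.

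Suppose that it moves from $v$ to $v'\neq t$ with the ticket $\kappa$. Then $\kappa$ is available at $v'$, and
\[
\tilde\Psi(v')\leq\tilde E_\kappa(v')\leq\tilde E_\kappa(v)=\tilde\Psi(v).
\]
If equality holds throughout, then $v'$ chooses $\kappa$ or an earlier ticket. If it chooses $\kappa$, then fewer hops remain until $\kappa$ is exhausted. Thus, the triple formed by $\tilde\Psi$, the position of the chosen ticket, and the number of its remaining hops decreases lexicographically. No vertex is visited twice, so the packet reaches $t$ in fewer than $n$ steps.

By \eqref{eq:round}, each step $vv'$, including the last one, has length at most
\[
E_\kappa(v)-E_\kappa(v')\leq(1+2\theta)\tilde E_\kappa(v)-(1-\theta)\tilde E_\kappa(v')\leq\tilde\Psi(v)-\tilde\Psi(v')+3\theta\tilde\Psi(s).
\]
Summing up, we get $\delta(s,t)\leq(1+3n\theta)\tilde\Psi(s)\leq(1+\eps/10)(1+\theta)\Psi(s)\leq(1+\eps)\Psi(s)$.
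\end{proof}

Lemmas~\ref{lem:size}, \ref{lem:estimate}, and \ref{lem:correct}, applied with $\eps$ divided by a sufficiently large constant, yield the general result.

\begin{theorem}\label{thm:tame}
Let $0<\eps\leq1$. Connected $\rho_0$-tame graphs with $n$ vertices have a headerless routing scheme in the fixed-port model with labels of $O(\eps^{-5}\log^2n\log\log\log n)$ bits, such that $\delta(s,t)\leq(1+\eps)d(s,t)+2A\rho_0$ for all $s$ and $t$.
\end{theorem}

The label size does not depend on $\rho_0$. This gives our main theorem.

\begin{theorem}\label{thm:disk}
Let $0<\eps\leq1$. Connected disk graphs with $n$ vertices and arbitrary radii have a headerless routing scheme in the fixed-port model with stretch $1+\eps$ and label size $O(\eps^{-5}\log^2n\log\log\log n)$. Every correct scheme for disk graphs in this model needs labels of $\Omega(\log^2n/\log\log n)$ bits, regardless of its stretch.
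\end{theorem}
\begin{proof}
Let $\rho_0$ be $\eps/(4A)$ times the length of a shortest edge. By Observation~\ref{obs:tame}, we may apply Theorem~\ref{thm:tame} with $\eps/2$. The additive term is at most $(\eps/2)d(s,t)$.

For the lower bound, recall that every tree is a disk graph, for instance by the circle packing theorem. A correct headerless scheme never visits a vertex twice, as the packet would then cycle forever. On a tree, it therefore routes along shortest paths. Fraigniaud and Gavoille~\cite{FG02} proved that for shortest path routing in $n$-vertex trees with adversarial ports, the address and the routing table of some vertex together need $\Omega(\log^2n/\log\log n)$ bits. Our labels play both roles.
\end{proof}

Taking $\rho_0=1$ in Theorem~\ref{thm:tame} gives the result for the hop metric.

\begin{theorem}\label{thm:string}
Let $0<\eps\leq1$. Connected unweighted string graphs with $n$ vertices have a headerless routing scheme in the fixed-port model with label size $O(\eps^{-5}\log^2n\log\log\log n)$ that uses at most $(1+\eps)d(s,t)+O(1)$ hops from $s$ to $t$. The additive constant does not depend on $\eps$.
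\end{theorem}

The additive term cannot be dropped. In the complete graph, a scheme with stretch less than $2$ must use the direct edges. The labels then determine all port assignments, so some label has $\Omega(n\log n)$ bits.

\section{Conclusion}

We have shown that routing with stretch $1+\eps$ in disk graphs needs hardly more space than routing in trees, however much the radii differ. The disks enter the proof only through Observation~\ref{obs:tame}. Everything else holds for string graphs.

We close with a comparison. The scheme of Kaplan et al.~\cite{KMRS18} needs dynamic headers and $O(\log^2n\log^2D)$ bits. The scheme of Mulzer and Willert~\cite{MW20} is headerless, but it needs $O(\log D\log^3n/\log\log n)$ bits and a lookup of neighbors by identifier. Both are restricted to unit disks. Ours needs neither headers nor lookups, and its size is independent of $D$. On the other hand, the constants that we inherit from Lemma~\ref{lem:davies} are very large, and we have made no attempt to obtain fast preprocessing.

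A factor of $\log\log n\cdot\log\log\log n$ remains between the two bounds in Theorem~\ref{thm:disk}. The triple logarithm comes from the $K$ shrinking steps in Lemma~\ref{lem:local}. We do not know whether $O(\log^2n/\log\log n)$ bits suffice.

\end{document}
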